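\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Energy equality across H\"older curves]{A sharp condition for energy equality across H\"older curves for the 3D Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak solution of the 3D Navier--Stokes equation which satisfies the generalized energy equality away from countably many $C^\alpha$ curves, $0<\alpha\le 1/2$, satisfies it everywhere if $u\in L^rL^s$ with $3\le r\le s$ and $(1-\alpha)/r+(1+\alpha)/s\le 1/2$. A force in $L^2\dot H^{-1}$ is allowed, and in this class the condition is optimal for every $\alpha<1/2$. In particular, Shvydkoy's $L^3L^{9/2}$ conjecture fails for the forced equation.
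\end{abstract}

\maketitle

\section{Introduction}

We study the local balance of energy for the system
\begin{equation}\label{nse}
u_t+\diver(u\otimes u)+\n p=\Delta u+\diver F,\qquad \diver u=0
\end{equation}
on $(0,T)\times\R^3$. The matrix field $F$ is square integrable in space-time and $\diver\diver F=0$. The unforced case $F=0$ is included. We write $L^rX=L^r(0,T;X(\R^3))$. By a \emph{weak solution} we mean a distributional solution with $u\in C_wL^2\cap L^2H^1$ and $p=\sum R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms. No energy inequality is assumed. The \emph{generalized energy equality} is
\begin{multline}\label{gee}
\int_{\R^3\times\{t\}}|u|^2\phi+2\int_0^t\!\!\int|\n u|^2\phi=\int_{\R^3\times\{0\}}|u|^2\phi\\
+\int_0^t\!\!\int\big[|u|^2(\phi_t+\Delta\phi)+(|u|^2+2p)u\cdot\n\phi-2F:\n(u\phi)\big],
\end{multline}
for $t\in[0,T]$ and $\phi\in C_c^\infty([0,T]\times\R^3)$. A solution is \emph{suitable} \cite{CKN} if \eqref{gee} holds with ``$\le$'' for $\phi\ge0$.

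Lions \cite{Lions} and Shinbrot \cite{Shinbrot} proved the energy equality for
\begin{equation}\label{LS}
u\in L^rL^s,\qquad 1/r+1/s\le 1/2,\quad s\ge4.
\end{equation}
Besov and weak-in-time refinements are given in \cite{CCFS,CL1}. Shvydkoy \cite{Shv} conjectured that $u\in L^3L^{9/2}$ is also sufficient. He proved this under the additional assumption that $\n u\in L^3L^{9/5}$ locally off the graph of a $C^{1/2}$ curve, and observed that forces in $H^{-1}$ can be admitted. Leslie and Shvydkoy \cite{LS1,LS2} and De Rosa, Drivas and Inversi \cite{DDI} later obtained criteria in terms of the dimension of the singular set. For sets spread in time, the parabolic criteria go beyond Lions' only below dimension one, whereas the graph of a curve has parabolic dimension at least two. In the opposite direction, Cheskidov and Luo \cite{CL2} violated the energy equality just outside \eqref{LS}, with forces in $L^{2-\varepsilon}H^{-1}$.

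Our main result covers curves of every H\"older exponent.

\begin{theorem}\label{T:main}
Let $0<\alpha\le1/2$, $3\le r\le s\le\infty$, and
\begin{equation}\label{range}
\frac{1-\alpha}{r}+\frac{1+\alpha}{s}\le\frac12 .
\end{equation}
Let $\mathcal S\subset[0,T]\times\R^3$ be a closed set covered by the graphs of countably many curves in $C^\alpha([0,T];\R^3)$. Suppose that a weak solution satisfies
\begin{itemize}
\item[(i)] $u\in L^rL^s$;
\item[(ii)] \eqref{gee} holds for all $t$ whenever $\supp\phi\cap\mathcal S=\emptyset$.
\end{itemize}
Then \eqref{gee} holds for all $t\in[0,T]$ and all $\phi$.
\end{theorem}

Condition \eqref{range} cannot be relaxed.

\begin{theorem}\label{T:sharp}
Let $0<\alpha<1/2$, let $r,s\in[1,\infty]$ violate \eqref{range}, and let $0<\varepsilon<1/2$. There are $T$, $F$, and a suitable weak solution $u\in C([0,T];L^2)\cap L^rL^s$, locally Lipschitz off the graph of one $C^\alpha$ curve, such that
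\[
0\ne u(0)\in C_c^\infty,\qquad u(T)=0,\qquad \|\n u\|_{L^2L^2}+\|F\|_{L^2L^2}\le\varepsilon\|u(0)\|_2 .
\]
In particular, $u$ violates the global energy equality, and hence \eqref{gee}.
\end{theorem}

Let us comment on these statements. The gradient condition of \cite{Shv}, understood up to $t=0,T$, implies (ii) by the commutator estimate of \cite{CET}. So the theorem of \cite{Shv} is contained in the case $(\alpha,r,s)=(1/2,3,9/2)$. For every $\alpha>0$ the range \eqref{range} extends beyond \eqref{LS}, and its boundary tends to that of \eqref{LS} as $\alpha\to0$. For $r=3$ it reads $s\ge 6(1+\alpha)/(1+2\alpha)$.

Together the two theorems settle the case $r\ge3$, $0<\alpha<1/2$. There, (i) and (ii) imply \eqref{gee} for all solutions of \eqref{nse} \emph{if and only if} \eqref{range} holds and $1/r+3/s\le1$. Indeed, for $s<r$ the latter inequality gives $u\in L^4L^4$ by interpolation with the energy class. Its necessity follows from Theorem~\ref{T:sharp} with an exponent close to $1/2$.

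The pair $(3,9/2)$ violates \eqref{range} for every $\alpha<1/2$. Thus, in the presence of a force, the exponent $1/2$ in \cite{Shv} is optimal and the conjecture is false. The force is essential to our construction, and we do not decide the conjecture for $F=0$.

\section{Proof of Theorem \ref{T:main}}\label{S:main}

At times when the $L^rL^s$ norm is not concentrated, the energy flux is controlled by the dissipation. The remaining times are so few that the part of the curve above them can be cut out, although at a much coarser scale.

\step{Reductions}
Interpolating with $L^\infty L^2$, we may assume that \eqref{range} is an equality and that $3\le r\le4\le s\le6$. The equality can be written as
\begin{equation}\label{exp}
r-1-3r/s=(1-2\alpha)(1-r/s).
\end{equation}
Put $A=\n u+F$ and consider the defect distribution of Duchon and Robert \cite{DR},
\[
D=-\tfrac12\p_t|u|^2-\diver J-A:\n u,\qquad J=(\tfrac12|u|^2+p)u-A^Tu .
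\]
It extends to compactly supported Lipschitz test functions, and $\supp D\subset\mathcal S$ by (ii). We first show that $D=0$ in $(0,T)\times\R^3$. Otherwise Baire's theorem gives an open set $O$ meeting $\supp D$ such that $O\cap\supp D$ lies on the graph of a single curve $\gamma\in C^\alpha$. It therefore suffices to prove $\langle D,\phi\rangle=0$ for $\phi\in C_c^\infty(O)$.

Let $H=|u|+|p|^{1/2}$ and $G=|\n u|+|F|$, extended by zero in time, and let $M(t)=\|H(t)\|_s\in L^r$. Introduce the finite measures
\[
dw=M^r\,dt,\qquad dm=(H^sM^{r-s}+G^2)\,dx\,dt,
\]
where $H^sM^{r-s}=0$ if $M=0$. Set
\begin{gather*}
I(t,\ell)=(t-\ell^2,t+\ell^2),\qquad Q(t,x,\ell)=I(t,\ell)\times B(x,\ell),\\
\lambda(t,\ell)=\ell^{-2\alpha}w(I(t,\ell)).
\end{gather*}
For a measurable $E\subset Q(t,x,\ell)$ let $\rho(E)=\ell^{1-2/r-3/s}\|H1_E\|_{L^rL^s}$. H\"older's inequality in time gives $\|H1_E\|^r_{L^rL^s}\le m(E)^{r/s}w(I(t,\ell))^{1-r/s}$. So, by \eqref{exp},
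\begin{equation}\label{key}
\ell\rho(E)^r\le m(E)^{r/s}\big(\ell\lambda(t,\ell)\big)^{1-r/s}.
\end{equation}
Also $\iint_EH^j\lesssim\ell^{5-j}\rho(E)^j$ for $j=1,2,3$. Since $\rho^2+\rho^3\lesssim1+\rho^r$, we obtain
\begin{equation}\label{box}
\iint_E(\ell^{-2}H^2+\ell^{-1}H^3+G^2)\lesssim m(E)+\ell\big(1+\lambda(t,\ell)\big).
\end{equation}

\step{Covering the bad times}
For small $\delta>0$ consider the compact set
\[
\mathcal B=\{t\in[0,T]:\lambda(t,2\delta)\ge1\}.
\]
Let $K=16(1+[\gamma]_{C^\alpha})$, $\ell^{(0)}=2\delta$ and $\ell^{(j+1)}=K(\ell^{(j)})^{2\alpha}$. For $t\in\mathcal B$, stop at the first $j$ with $\lambda(t,\ell^{(j+1)})\le2\lambda(t,\ell^{(j)})$. Up to that index,
\begin{equation}\label{stop}
2^j\le\lambda(t,\ell^{(j)})\le(\ell^{(j)})^{-2\alpha}w(\R).
\end{equation}
As $\ell^{(j)}\ge2\delta$, the process stops, at a scale which we call $\ell(t)$. Moreover, $\ell(t)\to0$ uniformly as $\delta\to0$. For large $j$ this follows from \eqref{stop}, and for bounded $j$ from the recursion.

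By the Vitali lemma there are finitely many $t_i\in\mathcal B$ such that, with $\ell_i=\ell(t_i)$, the intervals $I_i=I(t_i,\ell_i)$ are disjoint and the intervals $I(t_i,2\ell_i)$ cover $\mathcal B$. By \eqref{stop}, $\sum\ell_i^{2\alpha}\le w(\R)$. Hence $\sum\ell_i^2\to0$ and $|\mathcal B|\to0$. For $L_i=K\ell_i^{2\alpha}$ the stopping rule gives
\begin{equation}\label{sum}
\sum_iL_i\big(1+\lambda(t_i,L_i)\big)\le3K\sum_iw(I_i)\to0 .
\end{equation}

Let $Q_i=Q(t_i,\gamma(t_i),L_i)$ and $\kappa=\max_iL_i^{-1}1_{Q_i}$. Partition $\bigcup Q_i$ into sets $E_i\subset Q_i$ on which $\kappa=L_i^{-1}$. Since $|\bigcup Q_i|\to0$, estimates \eqref{box} and \eqref{sum} yield
\begin{equation}\label{cost}
\iint_{\bigcup Q_i}(\kappa^2H^2+\kappa H^3+G^2)\to0 .
\end{equation}
As in \cite{LS1}, let $\chi=\max_i\chi_i$, where $\chi_i$ is a standard cut-off equal to $1$ on $Q(t_i,\gamma(t_i),L_i/4)$ and supported in $Q(t_i,\gamma(t_i),L_i/2)$. By the choice of $K$, we have $\chi=1$ near every $(t,x)$ with $t\in\mathcal B$ and $|x-\gamma(t)|\le\delta$. Finally put
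\[
\theta(t)=\big(1-\delta^{-2}\dist(t,[0,T]\setminus\mathcal B)\big)_+ .
\]
Then $|\theta'|\le\delta^{-2}1_{\mathcal B}$ on $(0,T)$, and $\lambda(t,\delta)\le2$ wherever $\theta(t)>0$.

\step{The mollified defect}
Let the subscript $\delta$ denote convolution in $x$ with a standard even mollifier supported in $B(0,\delta/2)$. The function $\phi(1-\chi)(1-\theta)$ vanishes near $\supp D_\delta$. Therefore
\begin{equation}\label{split}
\langle D_\delta,\phi\rangle=\langle D_\delta,\phi\chi\rangle+\langle D_\delta,\psi\rangle,\qquad\psi=\phi(1-\chi)\theta .
\end{equation}
We have $|\n\chi|_\delta\lesssim\kappa$, $|\chi_t|_\delta\lesssim\kappa^2$ and $|J|\lesssim H^3+HG$. So the first term on the right tends to zero by \eqref{cost}.

Let $R=(u\otimes u)_\delta-u_\delta\otimes u_\delta$ and $J^\delta=(\frac12|u_\delta|^2+p_\delta)u_\delta+Ru_\delta-A_\delta^Tu_\delta$. Subtracting the energy balance of $u_\delta$, we find the usual subscale identity (compare \cite{CET,DDII})
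\[
-D_\delta=\tfrac12\p_t\tr R+\diver(J_\delta-J^\delta)+\big[(A:\n u)_\delta-A_\delta:\n u_\delta\big]+R:\n u_\delta .
\]
We test it with $\psi$. The bracket, $R$, and $J_\delta-J^\delta$ tend to zero in $L^1$. This disposes of the bracket and of the terms containing derivatives of $\phi$. The terms containing derivatives of $\chi$ tend to zero by \eqref{cost}, because $|R|\lesssim(H^2)_\delta$ and $|J^\delta|\lesssim(H^3)_\delta+H_\delta G_\delta$. The term containing $\theta'$ is bounded by
\[
C\delta^{-2}\int_{\mathcal B}\|R\|_1\,dt\lesssim\int_{\mathcal B}\|\n u\|_2^2\,dt\to0 .
\]

It remains to estimate the flux $R:\n u_\delta$. Cover $\supp\phi\cap\{\theta>0\}$ by cylinders $Q'=Q(t,x,\delta/2)$ centered in this set, so that the cylinders $Q=Q(t,x,\delta)$ have bounded overlap. For one of them write $\rho=\rho(Q)$ and $e=\delta^{-1}\iint_QG^2$. Since $\lambda(t,\delta)\le2$, \eqref{key} gives
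\begin{equation}\label{good}
\delta(\rho^s+e)\lesssim m(Q).
\end{equation}
By Poincar\'e's inequality, $\iint_{Q'}|R|\lesssim\delta^3\min(\rho^2,e)$. Next we bound $\n u_\delta$ by its time average plus the time integral of $|\p_t\n u_\delta|$. Using \eqref{nse} for the latter, we get
\[
\sup_{Q'}|\n u_\delta|\lesssim\delta^{-6}\iint_QH+\delta^{-5}\iint_Q(H^2+G)\lesssim\delta^{-2}(\rho+\rho^2+e^{1/2}).
\]
Fix $0<\eta<1$. These bounds, together with $s\ge4$ and \eqref{good}, show that
\[
\iint_{Q'}|R||\n u_\delta|\lesssim
\begin{cases}
\eta\,\delta e\le\eta\, m(Q),&\rho\le\eta,\\
\delta(\rho^3+\rho^4+e)\le C_\eta m(Q),&\rho>\eta.
\end{cases}
\]
By \eqref{good} there are at most $C_\eta/\delta$ cylinders of the second kind. The Lebesgue measure of their union tends to zero, and so does its $m$-measure. Letting $\delta\to0$ and then $\eta\to0$, we conclude from \eqref{split} that $\langle D,\phi\rangle=0$.

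\step{Exceptional times}
Since $D=0$, there is a weak-$*$ continuous family of finite measures $\mathcal E_t$, $t\in[0,T]$, which equals $|u(t)|^2dx$ for a.e.\ $t$ and satisfies \eqref{gee} in its place for all $t$. These are the energy measures of \cite{LS2}. By (ii), $\mathcal E_t=|u(t)|^2dx$ off the time slice of $\mathcal S$, which is countable. So we only have to exclude atoms. Take a cut-off adapted to $Q=Q(t,x,\ell)$ and use the balance for $\mathcal E$ on one side of $t$. By \eqref{box},
\[
\mathcal E_t(\{x\})\lesssim m(Q)+\ell+\ell^{1-2\alpha}w(I(t,\ell))\to0\qquad(\ell\to0).
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

The notation of this section is independent of Section \ref{S:main}. We use cylindrical coordinates $(y,\theta,z)$, where $y$ is the distance to the axis. The solution is a cascade in which each slender vortex passes its energy to two smaller ones. One step is described as follows.

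\begin{proposition}\label{P:step}
Fix $R\ge1$. There are $T_0>0$ and, for large $L$, smooth divergence-free fields $V_L$ supported in $\{y\le2,\ |z|\le L\}$, with
\[
|V_L|\lesssim1,\qquad\|V_L\|_2^2\sim L,\qquad\|\n V_L\|_2^2\lesssim L,
\]
which have the following property. Let $c_1\in[1,4]$, $l_1\in[\frac14,\frac12]$, $a_1=(2c_1^2l_1)^{-1/2}$ and $L'=Ll_1/a_1$. Then on the time interval $[0,T_0L]$ there are smooth $u,p$, a matrix field $F$, and a path $z_0$ with $z_0(0)=0$, $|z_0'|\le4$, such that
\begin{gather}
u_t+\diver(u\otimes u)+\n p=\diver F,\qquad\diver u=0,\notag\\
u(0)=V_L,\qquad u(T_0L,x)=\sum_\pm c_1V_{L'}\Big(\frac{x-(z_0(T_0L)\pm RL)e_z}{a_1}\Big),\notag\\
|u|\lesssim1,\qquad\|\n u\|_{L^2L^2}\lesssim L,\qquad\|F\|_{L^2L^2}\lesssim(\log L)^{-2}.\label{bounds}
\end{gather}
At time $t$, all of $u,p,F$ are supported in $\mathcal C_t=\{y\le L,\ |z-z_0(t)|\le(R+3)L\}$. The constants depend only on $R$.
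\end{proposition}

The point of \eqref{bounds} is that the product of the last two norms is much smaller than the energy $L$.

Cancelling a stress by fast waves is the method of convex integration \cite{DS}. A slender swirling column, whose residual is written as a shear stress by means of radial moment conditions, appears in OpenAI's forced blow-up construction; see \cite{LR}. The principle that a small force can connect parallel flows of equal energy and momentum is due to Shnirelman \cite{Shn}. Here we arrange for the stress to be almost orthogonal to the shear. We then cancel it by waves which are locally steady, and so are cheap to maintain.

We use parameters
\[
N\gg1,\qquad d=(\log N)^{-4},\qquad\omega=N^{C_1},\qquad L=1/h=N^{C_2},
\]
where first $C_1$ and then $C_2$ are chosen large. The symbol $O_*$ denotes a bound up to a factor $CN^C$. This exponent $C$ is independent of $C_2$, and before Step 4 also of $C_1$. Fix a smooth nondecreasing $\zeta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

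\step{Step 1. Slender flows}
Let $Z=hz$ and $\tau=ht$. Given smooth potentials $\Psi=(A,B)(y,Z,\tau)$, compactly supported in $\{y>0\}$, put
\[
v=\frac{A_y}{y^2},\quad w=\frac{B_y}{y},\quad q=-\frac{B_Z}{y},\quad\Omega=\frac vy,\quad P=-\int_y^\infty\frac{v^2}{y'}\,dy' .
\]
The field $U=ve_\theta+we_z+hqe_y$ is divergence-free, and
\begin{multline}\label{res}
U_t+U\cdot\n U+\n P\\
=h\big(y^{-2}\p_yX_1\,e_\theta+y^{-1}\p_yX_2\,e_z\big)+h^2(q_\tau+qq_y+wq_Z)e_y,
\end{multline}
where
\begin{align*}
X_1&=A_\tau+y^2qv+\p_Z\int_0^y y'^2vw\,dy',\\
X_2&=B_\tau+yqw+\p_Z\int_0^y y'(w^2+P)\,dy' .
\end{align*}
Define the stress $\sigma$ and the shear $S$ by
\[
\sigma=y^{-2}X_1e_\theta+y^{-1}X_2e_z,\qquad S=y\Omega_ye_\theta+w_ye_z .
\]
Then $y\,\sigma\cdot S=X\cdot\Sigma$, where $\Sigma=(\Omega_y,w_y)=(K\Psi_y)_y$ and $K=\operatorname{diag}(y^{-3},y^{-1})$. Integrating by parts, and using $(yq)_y+yw_Z=0$ and $yP_y=v^2$, we obtain
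\begin{multline}\label{work}
-\int_0^\infty X\cdot\Sigma\,dy\\
=\p_\tau\int_0^\infty\frac{v^2+w^2}2\,y\,dy+\p_Z\int_0^\infty w\Big(\frac{v^2+w^2}2+P\Big)y\,dy .
\end{multline}

We need a profile $(\bar A,\bar B)(y)$ supported in $[1,2]$ such that $\bar S\ne0$ on $(1,2)$, $|\bar S|$ is monotone near both endpoints, and
\begin{equation}\label{mom}
\begin{gathered}
\int\bar v\bar w\,y^2dy=\int(\bar w^2+\bar P)\,y\,dy=0,\\
\int\bar w\Big(\frac{\bar v^2+\bar w^2}2+\bar P\Big)y\,dy=\int\frac{\bar v^2+\bar w^2}2\,y\,dy .
\end{gathered}
\end{equation}
Start with $\bar A=\exp(-((y-1)(2-y))^{-1/4})$. Then $\bar\Omega'$ has finitely many zeros in $(1,2)$, and $|y\bar\Omega'|$ is monotone near the endpoints. Take $\bar B$ in the subspace of $C_c^\infty(1,2)$ defined by
\[
\int\bar v\bar w\,y^2dy=\int\bar w(\bar v^2/2+\bar P)\,y\,dy=0.
\]
These two constraints are continuous in $\bar w\in L^2$. On the other hand, the values of $\bar w'$ at the zeros of $\bar\Omega'$, and $\int\bar w^3y\,dy$, are polynomials in $\bar B$ which are discontinuous in that norm, as narrow spikes show. Projecting the spikes onto the subspace, we see that none of these polynomials vanishes identically on it. So we can make all of them nonzero.

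Since $\int\bar Py\,dy=-\frac12\int\bar v^2y\,dy$, multiplying $\bar B$ by a constant gives the first line of \eqref{mom} and $\int\bar w^3y\,dy>0$. Multiplying both potentials by a positive constant then gives the second line. Note that $|\bar S|\ge N^{-2}$ on $[1+d,2-d]$ for large $N$.

\step{Step 2. A column that splits}
Choose smooth functions $Z_0,b,l$ on $[0,T_0]$ as follows. We take $Z_0(0)=0$, and $Z_0'$ increases from $1$ to $c_1$. The function $b$ increases from $0$ to $R$, and $l$ decreases from $1$ to $l_1$. All of $Z_0',b,l$ are constant near the endpoints, and $|b'|+|l'|\le1/2$, which is possible for large $T_0$. Put $z_0(t)=LZ_0(ht)$.

Fix a nonzero $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1$, and let
\[
Y_\pm=\frac{Z-Z_0\mp b}{l},\qquad\beta_\pm=\frac{\beta(Y_\pm)}{\sqrt{2l}},\qquad c_\pm=Z_0'\pm b'+l'Y_\pm .
\]
Then $(\beta_\pm^2)_\tau+(c_\pm\beta_\pm^2)_Z=0$. Where $\beta_+^2+\beta_-^2>0$, define a speed and a radius by
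\[
c=\frac{c_+\beta_+^2+c_-\beta_-^2}{\beta_+^2+\beta_-^2},\qquad a=\frac{(\beta_+^2+\beta_-^2)^{1/2}}{c},
\]
and set $a=0$ elsewhere. We have $1/2\le c\le5$, $a\le4$, and
\begin{equation}\label{cont}
(c^2a^2)_\tau+(c^3a^2)_Z=0,\qquad|\n_{Z,\tau}a|+a|\n_{Z,\tau}c|\lesssim1 .
\end{equation}
Higher derivatives are bounded by powers of $1/a$.

Let $\tilde N(\tau)\sim N$ be the affine function with $\tilde N(0)=N$ and $\tilde N(T_0)=(L')^{1/C_2}/a_1$. Set
\[
\Psi^0=\tilde c\,\big(a^3\bar A(y/a),\ a^2\bar B(y/a)\big),\qquad\tilde c=c\,\zeta(\tilde Na).
\]
Thus $(v^0,w^0)=\tilde c\,(\bar v,\bar w)(y/a)$ and $S^0=\tilde ca^{-1}\bar S(y/a)$. At $\tau=0$ we have $c=1$ and $a=\beta(Z)$, and we define $V_L=U^0|_{\tau=0}$. It has the stated bounds. At $\tau=T_0$ we have $c=c_1$ and $a=a_1\beta(Y_\pm)$ on two disjoint sets, so $U^0$ has the required final value.

By \eqref{mom}, $X^0=0$ for $y\ge2a$. By \eqref{cont},
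\begin{equation}\label{base}
|\sigma^0|\lesssim1,\qquad\int(|S^0|^2+|\Omega^0|^2)\,y\,dy\lesssim1 .
\end{equation}
Let $J=\int_0^yX^0\cdot\Sigma^0\,dy'$. Where $\tilde Na\ge2$, identities \eqref{work}--\eqref{cont} show that $J$ vanishes outside $a<y<2a$.

\step{Step 3. Making the stress orthogonal to the shear}
Let
\[
\chi=\zeta\Big(\frac{\tilde Na}2\Big)\zeta\Big(\frac\tau d\Big)\zeta\Big(\frac{T_0-\tau}d\Big)\zeta\Big(\frac{y/a-1}d\Big)\zeta\Big(\frac{2-y/a}d\Big),
\]
and let $E=(\Sigma^0)^\perp$. On $\supp\chi$ we have $|E|^{-1}=O_*(1)$. With a new angle variable $\varphi$, define
\[
\Psi^1=\chi\cos(\varphi+\vartheta)\,E,\qquad\vartheta=-\int_{3a/2}^y\frac{2J}{E\cdot KE}\,dy',\qquad\mathcal Q=\Psi^1_\varphi\cdot(K\Psi^1_y)_y .
\]
Since $\Psi^1_{\varphi y}\cdot K\Psi^1_y$ is a $\varphi$-derivative, the average of $\mathcal Q$ in $\varphi$ is
\[
\overline{\mathcal Q}=\p_y\big(\tfrac12\chi^2\vartheta_y\,E\cdot KE\big)=-(\chi^2J)_y .
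\]
Let $\Psi^2$ be the mean-zero periodic solution of $\Psi^2_\varphi=-(\mathcal Q-\overline{\mathcal Q})\Sigma^0/|\Sigma^0|^2$. Both $\Psi^1$ and $\Psi^2$ are supported in $\supp\chi$, and each of their derivatives is $O_*(1)$. From now on we use the slender flow with potentials
\[
\Psi=\Psi^0+\big(\omega^{-1/2}\Psi^1+\omega^{-1}\Psi^2\big)\big|_{\varphi=\omega\tau}.
\]
Its initial and final values are unchanged, and
\begin{align*}
X&=X^0+\omega^{1/2}\Psi^1_\varphi+\Psi^2_\varphi+O_*(\omega^{-1/2}),\\
\Sigma&=\Sigma^0+\omega^{-1/2}(K\Psi^1_y)_y+O_*(\omega^{-1}).
\end{align*}
Because $\Psi^1_\varphi\cdot\Sigma^0=0$, it follows that
\begin{equation}\label{orth}
X\cdot\Sigma=\big((1-\chi^2)J\big)_y+O_*(\omega^{-1/2}).
\end{equation}

The main term in \eqref{orth} vanishes where $\chi=1$. On $\supp\chi$ it is $O(y|S^0|)$. Indeed, $|J_y|\lesssim y|S^0|$ by \eqref{base}. Also $|\chi_y|\lesssim1/(ad)$, while $|J|\lesssim ad\,y|S^0|$ on $\supp\chi_y$ by the monotonicity of $|\bar S|$.

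Let $\sigma^\parallel$ be the projection of $\sigma$ onto the span of $S$, so that $\sigma^\parallel=0$ where $S=0$. Take $C_1$ large. Then $|S|\ge|S^0|/2$ on $\supp\chi$. Hence $|\sigma^\parallel|\le1/N$ where $\chi=1$, and $|\sigma^\parallel|\lesssim1$ on $\supp\chi$. Off $\supp\chi$ we have $|\sigma|\lesssim1$, and off the shell $a<y<2a$ we have $S=0$. The part of the shell where $\chi\ne1$ has measure $O(d+N^{-2})$ with respect to $y\,dy\,dZ\,d\tau$. Therefore
\begin{equation}\label{par}
\int|\sigma^\parallel|^2\,y\,dy\,dZ\,d\tau\lesssim d,\qquad\int(|S|^2+|\Omega|^2)\,y\,dy\,dZ\,d\tau\lesssim1 .
\end{equation}

For $y\ge8$ the flow vanishes, and $X$ is independent of $y$ with $|X|\le1/N$. We multiply $\sigma$ by $1-\zeta(y/8)$, keeping its name. Then \eqref{res} becomes
\begin{equation}\label{res2}
U_t+U\cdot\n U+\n P=h\diver(\sigma\otimes e_y+e_y\otimes\sigma)+g_0,
\end{equation}
where $g_0$ is supported in $\{y\le16\}$, and $|g_0|\lesssim h/N$ if $C_2$ is large. We now fix $C_1$. In what follows, each derivative of $\Psi$ and $\sigma$ in $(y,Z,\tau)$ is $O_*(1)$.

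\step{Step 4. A steady periodic wave}
Call a function of $(\eta,\xi)\in\R^2$ periodic if it is $2\pi$-periodic in each of $\phi_1=3\eta$ and $\phi_2=\eta+\sqrt8\,\xi$. Denote its mean by $\langle\cdot\rangle$.

\begin{lemma}\label{L:cell}
For small $|\mu|$ there are periodic functions $\psi,G,\Pi$ of mean zero, bounded in every $C^j$ uniformly in $\mu$, such that $\mathbf W=(W_1,W_2)=(-\psi_\xi,\psi_\eta)$ satisfies
\begin{gather*}
\mathbf W\cdot\n G+W_1=0,\qquad\mathbf W\cdot\n\mathbf W+\n\Pi=\mu G\n\eta,\\
\langle W_1G\rangle=0,\qquad\langle W_1W_2\rangle\le-1/4 .
\end{gather*}
\end{lemma}

\begin{proof}
We use Long's reduction for stratified flows \cite{Long}. Let $\psi_0=\sin\phi_1+\frac12\sin\phi_2$. Let $\Theta$ be smooth and odd, with $\Theta=\pi/6$ on $[1/4,\infty)$. For odd periodic $\psi$ with $|\psi-\psi_0|<1/8$, define
\[
G=\frac{j\pi}3-\eta+(-1)^j\Theta(\psi),\qquad G'=(-1)^j\Theta'(\psi)\qquad\text{on }|\phi_1-j\pi|\le\frac\pi2 .
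\]
These definitions match near the edges of the strips. The function $G$ is odd and periodic, $G'$ is even and periodic, and $\n(\eta+G)=G'\n\psi$. This gives the first equation. Multiplying it by $G$ gives $\langle W_1G\rangle=0$. Moreover,
\[
\mathbf W\cdot\n\mathbf W-\mu G\n\eta=\tfrac12\n(|\mathbf W|^2+\mu G^2)-(\Delta\psi+\mu GG')\n\psi .
\]
So the second equation holds for some periodic $\Pi$ provided that, for some constants $\kappa_1,\kappa_2$,
\[
\Delta\psi+(9+\kappa_1)\psi+\kappa_2\psi^3+\mu GG'=0.
\]

This is solved by $\psi_0$ when $\mu=\kappa_1=\kappa_2=0$. The eigenvalues of $-\Delta$ are $9i^2+6ij+9j^2$. Hence the kernel of $\Delta+9$ on odd functions is spanned by $\sin\phi_1$ and $\sin\phi_2$. The projections of $\psi_0$ and $\psi_0^3$ onto it have coordinates $(1,\frac12)$ and $(\frac98,\frac{27}{32})$, which are independent. The implicit function theorem therefore gives $\psi,\kappa_1,\kappa_2$ for small $\mu$, with $\psi-\psi_0\in C^{2,1/2}$ odd and orthogonal to the kernel. Elliptic regularity gives the higher bounds. Finally, $\langle W_1W_2\rangle=-\sqrt2/4$ at $\mu=0$.
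\end{proof}

\step{Step 5. Cancelling the stress}
Take a grid of cells with side $h^{1/3}$ in $y$ and sides $h^{2/3}$ in $Z$ and $\tau$. Keep the cells contained in
\[
\{N^{-2}\le y\le16,\ |Z-Z_0|\le R+2,\ 0\le\tau\le T_0\}.
\]
In each cell choose a point where $|\sigma^\parallel|^2$ is at most its average over the cell. Values at this point are marked by $\circ$, with cylindrical components frozen. Discard the cell if $|\sigma_\circ-\sigma_\circ^\parallel|\le1/N$. Otherwise write
\[
\sigma_\circ-\sigma^\parallel_\circ=\varsigma k,\qquad k=k_1e_\theta+k_2e_z,\qquad e=k_2e_\theta-k_1e_z,
\]
with $\varsigma>0$ and $|k|=1$. Then $S_\circ=s_\circ e$ for a scalar $s_\circ$.

Let $\Gamma=\Gamma_0(1+|s_\circ|+|\Omega_\circ|)$, where $\Gamma_0$ is a large absolute constant. Apply Lemma~\ref{L:cell} with $\mu=2\Omega_\circ k_2(s_\circ+2\Omega_\circ k_2)/\Gamma^2$, and set
\[
W=W_1e_y+W_2k+\frac{s_\circ+2\Omega_\circ k_2}{\Gamma}\,Ge,\qquad\tilde\Pi=\Pi+\frac{2\Omega_\circ k_1}{\Gamma}\psi .
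\]
Put $\mathcal LW=s_\circ W_1e+2\Omega_\circ\big(W_1e_\theta-(W\cdot e_\theta)e_y\big)$. Since $e_\theta=k_1k+k_2e$, the lemma gives
\begin{equation}\label{cell}
\mathcal LW+\Gamma(W_1\p_\eta+W_2\p_\xi)W+\Gamma(\tilde\Pi_\eta e_y+\tilde\Pi_\xi k)=0 .
\end{equation}

Define the amplitude $\delta$ and the frequency $\lambda$ by $\delta^2\langle W_1W_2\rangle=-h\varsigma$ and $\delta\lambda=\Gamma$. Then $\delta$ and $1/\lambda$ are $O_*(h^{1/2})$, and $\lambda=O_*(h^{-1/2})$. We substitute
\[
\eta=\lambda(y-y_\circ),\qquad\xi=m(\theta-\Omega_\circ t)+\lambda k_2(z-w_\circ t),
\]
where $m\in\mathbb Z/\sqrt8$ and $|m-\lambda k_1y_\circ|\le1$. Periodic functions then become single-valued in $\theta$. Let $D_t=\p_t+U\cdot\n$. On the cell,
\begin{equation}\label{phase}
\n\xi=\lambda\big(k+O_*(h^{1/3})\big),\qquad D_t\eta=O_*(h^{1/2}),\qquad D_t\xi=O_*(h^{1/6}).
\end{equation}
For the last bound we used $k\cdot S_\circ=0$ and
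\[
D_t\xi=m(\Omega-\Omega_\circ)+\lambda k_2(w-w_\circ)=\lambda(y-y_\circ)\,k\cdot S_\circ+O_*(\lambda h^{2/3}).
\]

Let $\varkappa(y,Z,\tau)$ be a standard cut-off in the cell, equal to $1$ outside boundary layers of relative width $h^{1/100}$. Let $\mathcal A$ be the mean-zero periodic vector potential of $W$ in the frame $(e_y,k,e)$, so that $e_y\times\mathcal A_\eta+k\times\mathcal A_\xi=W$. Put
\[
\tilde W=\delta\lambda^{-1}\curl(\varkappa\mathcal A)=\delta\varkappa W+W',\qquad u=U+\sum_{\text{cells}}\tilde W .
\]
The terms of the sum have disjoint supports and vanish at $\tau=0,T_0$.

To organize the errors, call a \emph{wave of size $\varrho$} a bounded number of terms $f(t,x)\Phi(\eta,\xi)$, added together. Here $\Phi$ is periodic, has mean zero and is uniformly smooth. The coefficient $f$ is supported in the cell and satisfies $\n^jf=O_*(\varrho h^{-j(1/3+1/100)})$.

Write $\Phi=\p_\eta\Phi_1+\p_\xi\Phi_2$ with $\langle\Phi_i\rangle=0$. Since $\n\eta\perp\n\xi$, the difference
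\[
f\Phi-\diver\Big(f\otimes\Big(\Phi_1\frac{\n\eta}{|\n\eta|^2}+\Phi_2\frac{\n\xi}{|\n\xi|^2}\Big)\Big)
\]
is a wave of size $\varrho h^{1/7}$, because $\frac12-\frac13-\frac1{100}>\frac17$. After seven iterations we find, without enlarging supports, that
\begin{equation}\label{anti}
\text{a wave of size $\varrho$ equals }\ \diver O_*(\varrho h^{1/2})+O_*(\varrho h).
\end{equation}

By \eqref{phase}, $W'$ and $D_tW'$ are waves of size $h^{1/2+1/7}$. In particular $|\n\tilde W|\lesssim\Gamma$. Also $|\n U|\lesssim1+|S|+|\Omega|$, and $dx\,dt=h^{-2}y\,dy\,d\theta\,dZ\,d\tau$. So the first two bounds in \eqref{bounds} follow from \eqref{par}.

Next, $D_te_y=\Omega e_\theta$, $D_te_\theta=-\Omega e_y$, and
\[
W\cdot\n U=W_1(S+\Omega e_\theta)-\Omega(W\cdot e_\theta)e_y+O_*(h).
\]
Using \eqref{cell} and \eqref{phase}, we obtain
\begin{multline}\label{pert}
D_t\tilde W+\tilde W\cdot\n U+\diver(\tilde W\otimes\tilde W)+\n(\delta^2\varkappa^2\tilde\Pi)\\
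=\diver\big(\delta^2\varkappa^2\langle W\otimes W\rangle\big)+\delta(\varkappa-\varkappa^2)\mathcal LW+\diver O_*(h^{8/7})+W'',
\end{multline}
where $W''$ is a wave of size $h^{1/2+1/7}$. The term with $\varkappa-\varkappa^2$ is a wave of size $h^{1/2}$, supported on a fraction $O(h^{1/100})$ of the cell. By \eqref{anti}, the last three terms, summed over the cells, have the form $\diver F_1+O_*(h^{3/2})$ with $\|F_1\|^2_{L^2L^2}=O_*(h^{1/100})$.

Since $\langle W_1G\rangle=0$,
\[
\sum\delta^2\varkappa^2\langle W\otimes W\rangle=-h\sum\varkappa^2\varsigma\,(k\otimes e_y+e_y\otimes k)+M,
\]
where $M$ is an axisymmetric tensor with $M_{y\theta}=M_{yz}=0$ and $\p_zM=O_*(h^{5/4})$. Consequently
\[
\diver M=\n\Big(M_{yy}-\int_y^\infty\frac{M_{yy}-M_{\theta\theta}}{y'}\,dy'\Big)+O_*(h^{5/4}),
\]
and we absorb the gradient into the pressure. Furthermore,
\[
\int\Big|\sigma-\sum\varkappa^2\varsigma k\Big|^2y\,dy\,dZ\,d\tau\lesssim d+N^{-2}+O_*(h^{1/100}).
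\]
Here we used \eqref{par}, the choice of the marked points, and the bound $|\sigma|\lesssim1$ for $y\le N^{-2}$. Adding \eqref{res2} and \eqref{pert}, and taking $C_2$ large, we arrive at
\[
u_t+\diver(u\otimes u)+\n p=\diver F_2+g,\qquad\|F_2\|_{L^2L^2}^2\lesssim d,\qquad|g|\lesssim h/N .
\]
All terms are supported in $\mathcal C_t\cap\{y\le16\}$. So $\|g\|_{L^2L^2}\lesssim1/N$. Also $\int g\,dx=0$, because $u$ is divergence-free and compactly supported.

Finally, if $f\in H^1(\mathcal C_t)$ has mean zero, then
\[
\int_{\mathcal C_t\cap\{y\le16\}}|f|^2\lesssim\log L\int_{\mathcal C_t}|\n f|^2 .
\]
To see this, use $|f(y)-f(y')|^2\le\log(y'/y)\int_0^L|f_y|^2y\,dy$ along rays, average over $y'\in(L/2,L)$, and apply Poincar\'e's inequality in $\mathcal C_t$. Solving the Neumann problem in $\mathcal C_t$ therefore gives $g=\diver F_3$ on $\R^3$, with $F_3$ supported in $\mathcal C_t$ and $\|F_3\|^2_{L^2L^2}\lesssim N^{-2}\log L$. As $d\sim(\log L)^{-4}$, Proposition~\ref{P:step} follows with $F=F_2+F_3$.

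\step{Step 6. The cascade}
Fix $\alpha'\in(\alpha,1/2)$. We choose $\Lambda>1$ close to $1$, then $R$ with $R\big(1-(2\Lambda^2-1)^{-1}\big)\ge4$, and then a large integer $n_0$. Constants below do not depend on $n_0$. For $n\ge n_0$ define the aspect ratio, length, radius and speed
\[
L_n=\Lambda^n,\quad\ell_n=n^{-4}(2\Lambda^2)^{-n},\quad\rho_n=\frac{\ell_n}{L_n},\quad U_n=\frac{n^2L_n}{\rho_n}=n^6(2\Lambda^4)^n .
\]
Then $U_n^2\rho_n^2\ell_n=2^{-n}$. Apply Proposition \ref{P:step} with $L=L_n$, $c_1=U_{n+1}/U_n$ and $l_1=\ell_{n+1}/\ell_n$, so that $a_1=\rho_{n+1}/\rho_n$ and $L'=L_{n+1}$. Rescale the resulting flow to $U_nu(U_nt/\rho_n,x/\rho_n)$.

This flow takes the time $t_n=T_0\ell_n/U_n\lesssim4^{-n}$ to turn $U_nV_{L_n}(x/\rho_n)$ into two translates of the corresponding field of level $n+1$. By \eqref{bounds}, the squared $L^2L^2$ norms of its gradient and of its stress are bounded by constant multiples of
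\[
U_n\rho_n^2L_n^2=2^{-n}n^{-2}\qquad\text{and}\qquad U_n^3\rho_n^4(\log L_n)^{-4}\lesssim2^{-n}n^{-2}.
\]
Subtracting the gradient from the stress, we get a solution of \eqref{nse} with the same bounds. The normalization $\diver\diver F=0$ is imposed at the end.

Start at $t=0$ with one vortex of level $n_0$. When a vortex of level $n$ has split, its lower child, labelled $i_n=0$, starts its own step at once. The upper child, labelled $i_n=1$, is first kept constant for the time $\ell_n^{1/\alpha}$, with $p=0$ and $F=u\otimes u-\n u$. Since $1/\alpha>2$, for $\Lambda$ near $1$ this wait adds at most
\[
C2^{-n}U_{n+1}^2\ell_n^{1/\alpha}\lesssim2^{-n}n^{-2}
\]
to the squared norms.

We check that different vortices never overlap. Let $z_*$ be the concatenation of the rescaled paths $z_0$, without waits. It satisfies
\[
[z_*]_{C^{\alpha'}}\le4\sum U_nt_n^{1-\alpha'}\lesssim1
\]
for $\Lambda$ near $1$. A vortex of level $n$, together with its pressure and stress, lies within $(R+3)\ell_n$ in $z$ of
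\[
z_*(t-\Delta)+R\sum_{j<n}(2i_j-1)\ell_j,
\]
where $\Delta$ is the waiting time accumulated so far along its branch. Suppose that two vortices are present at the same time and that their labels first differ at index $k$. Their values of $\Delta$ differ by at most $2\ell_k^{1/\alpha}$. So the gap between them is at least
\[
2R\Big(\ell_k-\sum_{j>k}\ell_j\Big)-6\ell_{k+1}-C\ell_k^{\alpha'/\alpha}\ge\ell_k .
\]

Let $u_n$ be the sum of all vortices of level $n$. Let $u=\sum u_n$, and let $F$ be the sum of all stresses. By disjointness,
\begin{equation}\label{small}
\|\n u\|_{L^2L^2}^2+\|F\|_{L^2L^2}^2\lesssim\sum_{n\ge n_0}2^{n-n_0}2^{-n}n^{-2}\lesssim n_0^{-1}\|u(0)\|_2^2 .
\end{equation}

Put $T_*=\sum t_n$. To an infinite sequence $\mathbf i$ of labels associate
\[
t_{\mathbf i}=T_*+\sum_ji_j\ell_j^{1/\alpha},\qquad z_{\mathbf i}=z_*(T_*)+R\sum_j(2i_j-1)\ell_j .
\]
If $\mathbf i$ and $\mathbf i'$ first differ at $k$, then
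\begin{equation}\label{holder}
\tfrac23\ell_k^{1/\alpha}\le|t_{\mathbf i}-t_{\mathbf i'}|\le2\ell_k^{1/\alpha},\qquad|z_{\mathbf i}-z_{\mathbf i'}|\le4R\ell_k .
\end{equation}
Hence $t_{\mathbf i}\mapsto z_{\mathbf i}e_z$ extends to a $C^\alpha$ curve. The vortices accumulate only on its graph, so $u$ is locally Lipschitz elsewhere. Also $u(T)=0$ for any $T>\max t_{\mathbf i}$.

A vortex of level $n$ is present only within time $C4^{-n}$ of $t_{\mathbf i}$, for any $\mathbf i$ extending its labels. Let $k_n$ be the first $k\ge n_0$ with $\ell_k^{1/\alpha}\le3C4^{-n}$. Then
\[
k_n/n\to2\alpha\log2/\log(2\Lambda^2).
\]
By \eqref{holder}, for large $n$ at most $2^{n-k_n}$ vortices of level $n$ are present at once, and the time support of $u_n$ has measure $O(2^{k_n}4^{-n})$. Each vortex occupies volume $O(8^{-n})$. Thus
\[
\sup_t\|u_n(t)\|_2^2\lesssim2^{-k_n},\qquad\|u_n\|_{L^rL^s}\lesssim U_n\big(2^{n-k_n}8^{-n}\big)^{1/s}\big(2^{k_n}4^{-n}\big)^{1/r}.
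\]
As $n\to\infty$ and then $\Lambda\to1$, the $n$-th root of the last expression tends to
\[
2^{\,1-(2-2\alpha)/r-(2+2\alpha)/s}.
\]
This is less than $1$ exactly when \eqref{range} fails. So, for $\Lambda$ near $1$, the series $\sum u_n$ converges in $L^rL^s$, in $L^2H^1$, and in $L^2$ uniformly in time.

The sum of the levels below $n$ solves \eqref{nse} and obeys the local energy balance, except at finitely many times when a newly formed vortex of level $n$ is deleted. These deletions can only decrease $|u|^2$ pointwise. Each has $L^2$ norm $O(2^{-n/2})$, and the sum of their $L^1$ norms is $O(2^nU_n8^{-n})$, which tends to zero.

In each partial sum subtract $\varpi=\Delta^{-1}\diver\diver F$ from $p$ and $\varpi\,\mathrm{Id}$ from $F$. This changes neither the equation nor the energy balance, and it preserves \eqref{small}. It gives $\diver\diver F=0$ and $p=\sum R_iR_j(u_iu_j)$. We can now pass to the limit, with $u,p,F$ converging in $L^3$, $L^{3/2}$, $L^2$ of space-time. The limit is a suitable weak solution in $C([0,T];L^2)$. Taking $n_0$ large in \eqref{small} completes the proof. \qed

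\section{Extensions}

Hypothesis (ii) can be dropped if one asks only about the mass which the defect gives to a curve. Suppose that (i) holds and that $D$ is a Radon measure on $(0,T)\times\R^3$, as it is for a suitable solution. Then $|D|(\mathrm{Graph}\,\gamma)=0$ for every $\gamma\in C^\alpha$. Indeed, let $O$ be any relatively compact open set. The only new term in \eqref{split} is $\langle D,(\phi(1-\chi)(1-\theta))_\delta\rangle$, and this test function vanishes on the graph. Hence $|D|(O)\le|D|(O\setminus\mathrm{Graph}\,\gamma)$.

For $r<3$, interpolation with $L^\infty L^2$ shows that Theorem \ref{T:main} remains true when
\[
\frac{2+\alpha}{r}+\frac{2+2\alpha}{s}\le1+\alpha .
\]
At $\alpha=1/2$ this is the range found in \cite{Shv}. Theorem \ref{T:sharp} applies to $r<3$ as well, but there the two results leave a gap, which we have not closed.

Finally, any pair with $1/r+1/s>1/2$ violates \eqref{range} for small $\alpha$. Thus, without a geometric hypothesis, the line $1/r+1/s=1/2$ in \eqref{LS} cannot be crossed, even for suitable, strongly continuous solutions with force in $L^2\dot H^{-1}$.

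\end{document}
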